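\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PD}{\operatorname{PD}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{On non-separating contact hypersurfaces in K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albers--Bramham--Wendl asked which closed symplectic four-manifolds contain a non-separating hypersurface of contact type. We answer this question, up to finite covers, for the smooth manifolds that underlie K\"ahler surfaces: some finite cover carries a symplectic form with such a hypersurface if and only if the surface is of general type and has positive virtual first Betti number. The symplectic forms that we construct are deformation equivalent to K\"ahler forms. For a product of two curves no cover is needed, and the condition is that both genera are at least two. We also show that contact type hypersurfaces always separate in symplectic Kodaira dimension zero.
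\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

A closed hypersurface $Y$ in a symplectic four-manifold $(X,\omega)$ is of \textbf{contact type} if $\omega|_Y$ has a primitive which is a contact form. Equivalently, there is a Liouville vector field near $Y$ which is transverse to $Y$. A compact domain $V\subset X$ has \textbf{convex boundary} if $\partial V$ admits such a vector field pointing out of $V$. A connected hypersurface is \textbf{non-separating} if its complement is connected.

Every symplectic manifold contains separating hypersurfaces of contact type, for instance the boundaries of Darboux balls. In \cite{ABW} Albers--Bramham--Wendl raised the question of which closed symplectic four-manifolds contain non-separating ones. They proved that rational and ruled surfaces do not, and Wendl \cite{Wen} extended this to uniruled symplectic manifolds of any dimension. Restrictions on the contact manifolds that can occur are found in \cite{ABW}, as well as in work by Geiges--Zehmisch \cite{GZ} and Acu--Moreno \cite{AM}.

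Much less is known about existence. The only construction recorded in \cite{ABW} and \cite{Wen} is due to Etnyre. It starts from a connected symplectic manifold with two convex boundary components, such as those found by McDuff \cite{McD}, Geiges \cite{Gei} and Mitsumatsu \cite{Mit}. One joins the two components by a one-handle, and closes up the result with a cap provided by Etnyre--Honda \cite{EH}. The closed manifold is an output of this procedure, so it does not tell us whether a given four-manifold contains such a hypersurface. In particular, we are not aware of an earlier example inside a manifold that underlies a K\"ahler surface. Non-separating hypersurfaces that are only weakly of contact type are easier to find, and exist already in the standard four-torus; see \cite{Wen}.

The goal of this paper is to answer the question for K\"ahler surfaces, up to finite covers. The K\"ahler form itself can never be used: a hypersurface of contact type satisfies $\PD[Y]\smile[\omega]=0$, so the hard Lefschetz theorem forces it to separate. We therefore allow all symplectic forms that induce the complex orientation. Complex surfaces are compact and connected, and covers are connected and unramified unless we say otherwise. We write $\Sigma_g$ for the closed oriented surface of genus $g$.

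\begin{mainthm}
\label{thm:a}
Let $X$ be a K\"ahler surface. The following statements are equivalent:
\begin{enumerate}
\item Some finite cover of $X$ carries a symplectic form for which there is a non-separating hypersurface of contact type.
\item The surface $X$ is of general type, and some finite cover of $X$ has positive first Betti number.
\end{enumerate}
Moreover, the manifold $\Sigma_g\times\Sigma_h$ itself carries such a symplectic form if and only if $g\ge2$ and $h\ge 2$.
\end{mainthm}

This is an immediate consequence of the next two results. The first is a more precise existence statement. Call a symplectic form $\omega$ a \textbf{linear deformation} of $\omega_0$ if $(1-t)\omega+t\omega_0$ is symplectic for all $t\in[0,1]$. For a primitive class $a\in H^1(X;\Z)$, let $X_N\to X$ be the $N$-fold cyclic cover defined by the reduction of $a$ modulo $N$.

\begin{mainthm}
\label{thm:b}
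\leavevmode
\begin{enumerate}
\item \emph{Cyclic covers:} Let $X$ be a surface of general type and let $a\in H^1(X;\Z)$ be primitive. There is a closed connected three-manifold $M$ such that the following holds for all sufficiently large $N$. Every K\"ahler form on $X_N$ has a linear deformation for which $X_N$ contains a domain $V\cong[-1,1]\times M$ with convex boundary, where both components of $\partial V$ are non-separating.
\item \emph{Products:} For $g,h\ge2$ there is a linear deformation of a product K\"ahler form on $\Sigma_g\times\Sigma_h$, and a non-separating simple closed curve $\gamma\subset\Sigma_g$, for which $\gamma\times\Sigma_h$ is of contact type.
\end{enumerate}
\end{mainthm}

Part (1) applies to every Kodaira fibration, and to every smooth compact ball quotient with $b_1>0$. Non-separating contact hypersurfaces thus occur in closed aspherical symplectic four-manifolds with word hyperbolic fundamental group.

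The second result extends the theorem of Albers--Bramham--Wendl beyond the rational and ruled surfaces.

\begin{mainthm}
\label{thm:c}
Every closed connected hypersurface of contact type in a closed symplectic four-manifold $(X,\omega)$ separates, provided that either
\begin{enumerate}
\item $(X,\omega)$ has symplectic Kodaira dimension zero, i.e.~its minimal model has torsion first Chern class; or
\item $X$ is orientation-preservingly diffeomorphic to a K\"ahler surface which is not of general type.
\end{enumerate}
\end{mainthm}

The symplectic forms in Theorem \ref{thm:b} are small perturbations of the real part of a holomorphic two-form $\Omega$, and the hypersurfaces are Levi-flat for the given complex structure. In Section \ref{sec:criterion} we show that such a hypersurface can be made of contact type when a primitive of $\re\Omega$ on it satisfies a certain inequality. In Section \ref{sec:existence} we first solve this inequality on the infinite cyclic cover, using two-forms of rapid exponential growth. The solution is then transferred to all large finite covers by analytic continuation in the growth rate.

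Several ingredients have precedents. Adding real parts of holomorphic two-forms in order to leave the K\"ahler cone goes back to Dr\u{a}ghici \cite{Dra}. Correcting a degenerate two-form by a class that is positive on its degeneracy curves is familiar from branched covers; see Auroux \cite{Aur}, and Lin--Martelli \cite{LM} for the same convexity argument as in Lemma \ref{lma:alternative}. Our contact forms are linear deformations of foliations in the sense of Eliashberg--Thurston \cite{ET}. Twisting the canonical bundle by a family of flat line bundles is the setting of the generic vanishing theory of Green--Lazarsfeld \cite{GL}.

\begin{rmk}
We do not know whether one can always take $N=1$ in Part (1) of Theorem \ref{thm:b}. Our results also leave open the conjecture from \cite{ABW} that every contact type hypersurface of a closed symplectic four-manifold is strongly fillable. The hypersurfaces in Part (1) are fillable, since one can cap off the other boundary component of $V$.
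\end{rmk}

\section{From Levi-flat hypersurfaces to hypersurfaces of contact type}
\label{sec:criterion}

Throughout this section $(X,J)$ is a surface of general type, $\omega_0$ is a K\"ahler form, and $\varphi\neq0$ is a holomorphic one-form on $X$. Recall that holomorphic forms on $X$ are closed. A \textbf{fibration} is a holomorphic surjection $f\colon X\to B$ onto a smooth curve, with connected fibres. When we say that a set contains a fibre, the multiplicities are disregarded. We refer to \cite{BHPV} for the standard facts on complex surfaces used below.

\subsection{The criterion}

\begin{dfn}
\label{dfn:flat}
A closed, non-empty and possibly disconnected hypersurface $Y\subset X$ is \emph{$\varphi$-flat} if it is equipped with a closed nowhere vanishing holomorphic one-form $\varphi_0$, defined near $Y$, such that
\begin{enumerate}
\item $\re\varphi_0=dr$ for a function $r$ with $Y=\{r=0\}$; and
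\item $\varphi\wedge\varphi_0=0$, and $\re\varphi|_Y$ is exact.
\end{enumerate}
\end{dfn}

Given such a hypersurface we put $\tau:=\im\varphi_0|_Y$. This is a closed nowhere vanishing one-form, and $\ker\tau=\ker\varphi_0$ is tangent to a foliation of $Y$ by complex curves. We orient $Y$ by the product of $\tau$ with a positive area form on the leaves. This is the boundary orientation of $\{r\le0\}$. A holomorphic two-form $\Omega$ vanishes on complex lines, and hence
\begin{equation}
\label{eq:tau}
\tau\wedge\Omega|_Y=0.
\end{equation}

\begin{thm}
\label{thm:criterion}
Let $Y\subset X$ be $\varphi$-flat. Assume that there are a holomorphic two-form $\Omega$ on $X$ and real one-forms $\lambda,\kappa$ on $Y$ for which
\begin{equation}
\label{eq:main}
\re\Omega|_Y=d\lambda\qquad\text{and}\qquad\lambda\wedge d\lambda+\tau\wedge d\kappa>0.
\end{equation}
Then $\omega_0$ has a linear deformation for which $Y$ is of contact type, with a Liouville vector field that points in the direction of increasing $r$.
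\end{thm}

By Stokes' theorem, \eqref{eq:main} forces $\Omega\neq0$. The zero set of $\Omega$ is thus a curve, which we denote by $C$ and endow with its reduced structure. In the applications, $\kappa$ is supplied by the following lemma.

\begin{lma}
\label{lma:link}
Let $\nu\ge0$ be a continuous three-form on $Y$ whose zero set is a link transverse to $\ker\tau$. Then $\nu+\tau\wedge d\kappa>0$ for some one-form $\kappa$.
\end{lma}

\begin{proof}
Choose a tubular neighbourhood $S^1\times D^2_{x,y}$ of each component of the link, and a one-form $\kappa_1$ on $Y$ that equals $\pm x\,dy$ near each core. For the right signs, $\tau\wedge d\kappa_1>0$ on an open neighbourhood of the link. On the compact complement of this neighbourhood we have $\nu>0$. Hence any sufficiently small positive multiple of $\kappa_1$ works.
\end{proof}

\subsection{Regular two-forms}

We say that a real two-form $\eta$ is \textbf{semi-positive} at a point if $\eta(v,Jv)\ge0$ for all tangent vectors $v$ there, and \textbf{tame} if the inequality is strict for $v\ne0$. We say that it is \textbf{regular} at a point if $(1-t)\eta+t\omega_0$ is non-degenerate there for all $t\in[0,1]$.

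Regularity is an open condition, and tame forms are regular. A closed form that is everywhere regular is a linear deformation of $\omega_0$. If $\Omega'$ is of type $(2,0)$ and $\theta$ is semi-positive of type $(1,1)$, then $\re\Omega'+\theta$ is semi-positive. It is also regular wherever $\Omega'\neq0$, because
\begin{equation}
\label{eq:square}
\big((1-t)(\re\Omega'+\theta)+t\omega_0\big)^2=\tfrac12(1-t)^2\,\Omega'\wedge\overline{\Omega'}+\big((1-t)\theta+t\omega_0\big)^2.
\end{equation}

\begin{lma}
\label{lma:perturb}
Let $\eta$ be regular outside of a compact set $Z\subset X$ and semi-positive near $Z$. If $\beta$ is tame at all points of $Z$, then $\eta+\epsilon\beta$ is everywhere regular for all small $\epsilon>0$.
\end{lma}

\begin{proof}
There is an open neighbourhood of $Z$ on which $\eta+\epsilon\beta$ is tame for all $\epsilon>0$. Its complement is compact, and $\eta$ is regular there.
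\end{proof}

We would like to apply this to $\eta=\re\Omega$ and $Z=C$, with a closed form $\beta$ that is exact on $Y$. The next lemma identifies the only cohomological obstruction.

\begin{lma}
\label{lma:alternative}
Let $Y$ be $\varphi$-flat, and let $Z_1,\dots,Z_m\subset X$ be irreducible compact curves. At least one of the following holds:
\begin{enumerate}
\item There is a class $b\in H^2(X;\R)$ with $b|_Y=0$ and $b\cdot Z_j>0$ for all $j$.
\item The form $\varphi$ is the pull-back of a holomorphic one-form under a fibration $f\colon X\to B$, and $\bigcup_jZ_j$ contains a fibre of $f$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $I\subset H_2(X;\R)$ be the image of $H_2(Y;\R)$. If (1) fails, then the convex hull of the classes $[Z_j]$ in $H_2(X;\R)/I$ contains the origin. After discarding some of the curves, we obtain a non-empty sum $D=\sum d_jZ_j$ with $d_j>0$ and $[D]\in I$. Cycles in $Y$ can be pushed off $Y$, so $D^2=0$. Also $[D]\ne0$, since $\omega_0\cdot D>0$.

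The closed form $\re\varphi\wedge\im\varphi$ is exact on $Y$, so its integral over $D$ vanishes. As this form is semi-positive, $\varphi$ pulls back to zero on each $Z_j$. Let $A$ be the quotient of the Albanese torus of $X$ by the subtorus generated by the Jacobians of the normalisations of the $Z_j$. The induced map $X\to A$ contracts every $Z_j$. The form $\varphi$ is pulled back from $A$, so this map is not constant.

Let $H$ be the pull-back of a K\"ahler class of $A$, so that $H\cdot D=0$. If the image of $X$ were a surface, then $H^2>0$, and the Hodge index theorem would give $D^2<0$. The image is therefore a curve. Stein factorisation gives a fibration $f$ under which $\varphi$ is pulled back, and whose fibres contain the $Z_j$. By Zariski's lemma, $D^2=0$ implies that the support of $D$ is a union of fibres.
\end{proof}

A fibration as in (2) is determined by $\varphi$, since its general fibres are leaves of $\ker\varphi$.

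\subsection{Removing fibres from the zero locus}

In order to avoid the second alternative, we modify $\re\Omega$ near those fibres on which it vanishes. Singular fibres are handled by the following result.

\begin{thm}[Konno \cite{Kon}]
\label{thm:konno}
Let $F$ be a fibre, with its multiplicities, of a relatively minimal fibration of genus at least two on a projective surface. The fixed part of the canonical system $|K_F|$ is supported on exceptional sets of rational or weakly elliptic singularities. In particular, it does not contain all components of $F$.
\end{thm}

For a fibration $f$ of genus $h\ge2$, the sheaf $E:=f_*K_X$ is a vector bundle of rank $h$, with fibres $H^0(F,K_X|_F)\cong H^0(F,K_F)$; see \cite[III.11--12]{BHPV}. Thus Theorem \ref{thm:konno} implies that near every fibre there is a holomorphic two-form whose zero set does not contain that fibre. This conclusion persists under blow-ups, so it does not require relative minimality.

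\begin{prp}
\label{prp:eta}
Under the assumptions of Theorem \ref{thm:criterion} there are a closed real two-form $\eta$ on $X$ and a compact semianalytic set $Z$, contained in a complex curve in an open subset of $X$, such that:
\begin{enumerate}
\item $\eta=\re\Omega$ and $Z=C$ near $Y$;
\item $\eta$ is regular outside of $Z$ and semi-positive near $Z$; and
\item some class $b\in H^2(X;\R)$ with $b|_Y=0$ is positive on all irreducible compact curves contained in $Z$.
\end{enumerate}
\end{prp}

\begin{proof}
By Lemma \ref{lma:alternative} we can take $\eta=\re\Omega$ and $Z=C$, unless $\varphi$ is pulled back under a fibration $f\colon X\to B$ and $C$ contains a fibre. So assume the latter. Since $X$ is of general type, $f$ has genus at least two. We describe a modification near one fibre $F=f^{-1}(p)\subset C$. It is to be carried out near each of the finitely many such fibres.

\emph{The fibre is disjoint from $Y$:} The form $\varphi$ vanishes on the leaves of $\ker\tau$, so $f$ is constant on them. If $F$ met $Y$, it would contain a leaf $L$. This leaf has finite area, and hence it is compact. Since $L\subset C$, the form $d\lambda$ vanishes at all points of $L$. Then \eqref{eq:main} says that $d\kappa$ is an area form on $L$, contradicting Stokes' theorem.

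\emph{A local two-form:} Let $w$ be a coordinate centred at $p$. As a section of $E$, write $\Omega=w^n\Omega_1$ with $n\ge 0$ and $\Omega_1(p)\ne0$. By Theorem \ref{thm:konno}, the elements of $E_p$ that vanish on the set $F$ form a proper subspace. Since $E$ has rank at least two, there is a local section $\Omega'$ whose value at $p$ lies neither in this subspace nor in $\C\,\Omega_1(p)$. After rescaling $w$, the disc $\Delta=\{|w|<3\}$ satisfies the following:
\begin{itemize}
\item $f^{-1}(\Delta)$ is disjoint from a neighbourhood of $Y$, and from the corresponding sets for the other fibres in $C$;
\item $\Omega_1$ and $\Omega'$ are pointwise independent sections of $E|_\Delta$; and
\item over $\Delta\setminus\{0\}$ the map $f$ is a submersion and $f|_C$ is an unramified covering.
\end{itemize}
For any $\delta'\ne0$, the zero set $C'$ of $\Omega+\delta'\Omega'$ in $f^{-1}(\Delta)$ contains no fibre. For $F$ this holds by the choice of $\Omega'(p)$, and for the other fibres it holds since $w^n\Omega_1+\delta'\Omega'$ is a nowhere zero section of $E|_\Delta$. The homology $H_2(f^{-1}(\Delta);\R)$ is spanned by the components of $F$, on which $\Omega'$ integrates to zero. Hence $\re\Omega'=d\zeta$ for some one-form $\zeta$ on $f^{-1}(\Delta)$.

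\emph{Making room for a cut-off:} Let $S:=f^{-1}\{1\le|w|\le2\}$. Choose a function $\chi\ge0$ with compact support in $\Delta\setminus\{0\}$ which equals one on $\{1\le|w|\le2\}$. Choose a two-form $\sigma\ge0$ with compact support in $\Delta$ which is positive on the support of $\chi$. Let $s$ be a section of $\mathcal O(C)$ that defines $C$, and fix a Hermitian metric on this line bundle, with Chern connection $\nabla$. Writing $\chi$ also for $\chi\circ f$, consider the closed $(1,1)$-form
$$\theta:=f^*\sigma+i\partial\bar\partial(\chi^2|s|^2).$$
Outside of the support of $\chi$ it is semi-positive. On this support we have
$$i\partial\bar\partial(\chi^2|s|^2)(v,Jv)\ge\chi^2|\nabla_vs|^2-c\,|s|\big(\chi^2|v|^2+\chi|v||df(v)|+|df(v)|^2\big)$$
for some constant $c$, while $\nabla s$ and $df$ are linearly independent along $C$. So there is $c'>0$ such that
$$\theta(v,Jv)\ge c'\big(|df(v)|^2+\chi^2|v|^2\big)$$
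at the points of the support of $\chi$ where $|s|$ is small. We conclude that $C$ has an open neighbourhood $U\subset X$ such that $\theta$ is semi-positive on $U$ and tame on $\overline U\cap S$.

\emph{The modification:} Let $\chi_1$ be a function on $\Delta$ that equals one for $|w|\le1$ and vanishes for $|w|\ge2$. Define
\begin{gather*}
\eta:=\re\Omega+\delta\theta+\delta'\,d\big((\chi_1\circ f)\,\zeta\big),\\
Z:=\big(C\setminus f^{-1}\{|w|<2\}\big)\cup\big(C'\cap f^{-1}\{|w|\le1\}\big).
\end{gather*}
We first choose $\delta>0$ so small that $\re\Omega+\delta\theta$ is regular on the compact set $X\setminus U$. We then choose $\delta'>0$ so small that $\eta$ is regular on $X\setminus U$ and tame on $\overline U\cap S$, and that $Z\subset U$.

On $U\setminus S$ the form $\eta$ is the sum of $\delta\theta$ and the real part of a holomorphic two-form, namely $\Omega$ or $\Omega+\delta'\Omega'$, whose zeros lie in $Z$. Together with \eqref{eq:square} this gives (2), while (1) holds by construction. Finally, $Z$ contains no fibre of $f$, so (3) follows from Lemma \ref{lma:alternative}.
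\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Take $\eta$, $Z$ and $b$ from Proposition \ref{prp:eta}. Let $Z_1,\dots,Z_m$ be the irreducible compact curves in $Z$. Their classes span $H_2(Z;\R)$, because a two-cycle in a complex curve has constant multiplicity along each irreducible component.

\emph{A representative of $b$ that is tame along $Z$:} Around a general point of $Z_j$ take a small closed bidisc with coordinates $(u_1,u_2)$ that meets $Z$ exactly in $\{u_2=0\}\subset Z_j$. Let $\nu_j$ be the pull-back of a non-negative two-form of integral one with compact support in the interior of the $u_1$-disc. Extended by zero, $\nu_j$ is smooth, closed and semi-positive on a neighbourhood of $Z$. For small $\epsilon_0>0$ the numbers $c_j:=b\cdot Z_j-\epsilon_0\,\omega_0\cdot Z_j$ are positive. The form
$$\epsilon_0\omega_0+\sum_jc_j\nu_j$$
is then K\"ahler near $Z$, and it has the same periods as $b$ on $H_2(Z;\R)$. Since $Z$ is a deformation retract of arbitrarily small neighbourhoods, $b$ has a representative $\beta_0$ that agrees with this form near $Z$.

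\emph{Prescribing the restriction to $Y$:} On a collar of $Y$ we have $\beta_0=d\kappa_0$, since $b|_Y=0$. Extend $\kappa$ smoothly to the collar. At the points of $Z\cap Y=C\cap Y$ the form $d\lambda$ vanishes, so $d\kappa$ is positive on the complex line $\ker\varphi_0$ by \eqref{eq:main}. After shrinking the collar, the latter holds at all of its points that lie in $Z$.

Choose functions $\chi(r)$ and $\tilde\chi(r)$ with values in $[0,1]$ and compact support in the collar, where $\chi=1$ near $Y$ and $\tilde\chi=1$ on the support of $\chi$. Consider the closed form
$$\beta:=\beta_0+d\big(\chi(r)(\kappa-\kappa_0)\big)+A\,\tilde\chi(r)\,dr\wedge\im\varphi_0,\qquad A>0.$$
It satisfies $\beta|_Y=d\kappa$. On $\ker\varphi_0$ the first two terms restrict to $(1-\chi)\beta_0+\chi\,d\kappa$, which is positive at the points of $Z$. The last term takes the value $A\tilde\chi\,|\varphi_0(v)|^2$ on $(v,Jv)$. By compactness, $\beta$ is tame at all points of $Z$ when $A$ is large.

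\emph{The contact form:} By Lemma \ref{lma:perturb}, $\omega:=\eta+\epsilon\beta$ is a linear deformation of $\omega_0$ for small $\epsilon>0$. Since $\tau$ is closed,
$$\alpha:=\lambda+\epsilon\kappa+\epsilon^{-1}\tau$$
is a primitive of $\omega|_Y$. Equation \eqref{eq:tau} gives $\tau\wedge d\lambda=0$, and therefore
$$\alpha\wedge d\alpha=\lambda\wedge d\lambda+\tau\wedge d\kappa+O(\epsilon).$$
This is positive for small $\epsilon$, so $Y$ is of contact type. Extend $\alpha$ to a primitive of $\omega$ near $Y$. Contracting $\omega^2$ with the corresponding Liouville vector field gives $2\alpha\wedge d\alpha$ on $Y$. Since $Y$ is oriented as the boundary of $\{r\le0\}$, this vector field points in the direction of increasing $r$. \qed

\section{Constructing non-separating hypersurfaces (Theorem \ref{thm:b})}
\label{sec:existence}

In both parts we exhibit a $\varphi$-flat hypersurface together with a solution of \eqref{eq:main}. For products the solution is explicit. In general we first find it on an infinite cover, where holomorphic two-forms are plentiful.

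\subsection{Part (1): Cyclic covers}

Let $\varphi$ be the holomorphic one-form on $X$ whose real part represents $a$, and let $\tilde X\to X$ be the infinite cyclic cover defined by $a$. There are a proper function $\rho\colon\tilde X\to\R$ and a generator $T$ of the deck group such that
$$d\rho=\re\varphi\qquad\text{and}\qquad\rho\circ T=\rho+1.$$
Then $X_N=\tilde X/\langle T^N\rangle$, and all these surfaces are of general type. Norms are taken with respect to a metric pulled back from $X$.

\subsubsection{Two-forms of exponential growth}

\begin{lma}
\label{lma:family}
There are holomorphic two-forms $\Xi_k$ on $\tilde X$, depending holomorphically on $k\in\C$, such that $T^*\Xi_k=e^k\,\Xi_k$, and such that $\Xi_k\neq0$ for all $k$ outside of a closed discrete set.
\end{lma}

\begin{proof}
The holomorphic two-forms that satisfy $T^*\Xi=e^k\Xi$ are the sections of $K_X\otimes L_k$, where $L_k$ is a flat line bundle. These bundles are the restrictions of the holomorphic line bundle $\mathcal L\to X\times\C$ obtained from $\tilde X\times\C\times\C$ by identifying $(x,k,v)$ with $(Tx,k,e^kv)$.

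Let $k\in i\R\setminus2\pi i\Z$. A section of $L_k^{-1}$ is a holomorphic function on $\tilde X$ whose modulus descends to $X$. It is constant by the maximum principle, and hence zero. Serre duality gives $h^2(K_X\otimes L_k)=0$. By Riemann--Roch,
$$h^0(K_X\otimes L_k)\ge\chi(\mathcal O_X)\ge1,$$
where the last inequality holds for every surface of general type.

By Grauert's direct image and semicontinuity theorems \cite[I.8]{BHPV}, the direct image of $K_X\otimes\mathcal L$ on $\C$ is a coherent sheaf, and its generic rank equals $h^0(K_X\otimes L_k)$ for $k$ outside of a discrete set. This rank is thus positive. Cartan's Theorem A gives a non-zero global section, which is the required family.
\end{proof}

For real $k$ with $\Xi_k\neq0$, the function $e^{-k\rho}|\Xi_k|$ is $T$-invariant. Let $\hat\Xi_k$ be the positive multiple of $\Xi_k$ for which
$$m_k:=e^{-k\rho}|\hat\Xi_k|\colon X\to[0,1]$$
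has maximum one. If $\ell$ is a local holomorphic function with real part $\rho$, then $m_k$ is the norm of the holomorphic two-form $e^{-k\ell}\hat\Xi_k$. By Montel's theorem there is a sequence of real numbers $k\to+\infty$ along which
$$m_{k}\to m_+\qquad\text{and}\qquad m_{-k}\to m_-$$
uniformly on $X$. Each limit has maximum one and is locally the norm of a holomorphic two-form. As $X$ is connected, the zero set $C_\pm$ of $m_\pm$ is a complex curve, or is empty.

\subsubsection{The hypersurface}

By Sard's theorem we can choose an interval $[c_-,c_+]$ of regular values of $\rho$, of length strictly between zero and one, with the following property. The level $\rho^{-1}(c_\pm)$ meets the preimage of $C_\pm$ in $\tilde X$ only at smooth points, and does so transversely.

The set $\rho^{-1}[c_-,c_+]$ is the product of a level with an interval, and it embeds into every $X_N$. A level is Poincar\'e dual to $a\ne0$ in $X$. Hence there is a component
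$$V\cong[c_-,c_+]\times M$$
for which $[M]\neq0$ in $H_3(X;\R)$. The class of $M$ in $X_N$ projects to this class, so $M$ is non-separating in every $X_N$.

Write $Y:=\partial V=Y_-\sqcup Y_+$, where $\rho=c_\pm$ on $Y_\pm$. This hypersurface is $\varphi$-flat in $X_N$, with
$$\varphi_0=\pm\varphi\qquad\text{and}\qquad r=\pm(\rho-c_\pm)\qquad\text{near }Y_\pm.$$
The function $r$ increases in the direction out of $V$. The intersection $C_\pm\cap Y_\pm$ is a link. At its points, $\varphi$ restricts to an isomorphism from the tangent line of $C_\pm$ to $\C$. The link is therefore transverse to $\ker\tau$.

\subsubsection{Solving the inequality on the infinite cover}

Let $\mathcal V$ be the linear span of all the forms $\Xi_k$, $k\in\C$, and let
$$P\colon\mathcal V\to H^2(Y;\C)$$
be given by restriction to $Y$. Fix $\Theta_1,\dots,\Theta_l\in\mathcal V$ whose images form a basis of $P(\mathcal V)$.

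All estimates below refer to the $C^0$-norm on $Y$. We use two standard facts. The cohomology class of a closed form depends continuously on it in this norm. Furthermore, an exact two-form on $Y$ has a primitive whose norm is bounded by a fixed multiple of its own, as follows from Hodge theory and the elliptic $L^p$-estimates.

\begin{prp}
\label{prp:infinite}
There is $\Theta\in\mathcal V$ with $P(\Theta)=0$ for which \eqref{eq:main}, with $\Theta$ in place of $\Omega$, has a solution $(\lambda,\kappa)$.
\end{prp}

\begin{proof}
Let $k\to+\infty$ along the sequence chosen above, and put
$$u_k^\pm:=e^{\mp kc_\pm}\,\hat\Xi_{\pm k}\in\mathcal V.$$
The norm of $u_k^\pm$ equals $m_{\pm k}$ on $Y_\pm$, and it is at most $e^{-k(c_+-c_-)}$ on $Y_\mp$. Let $w_k$ be the closed complex two-form on $Y$ which on $Y_\pm$ is the restriction of $u_k^\pm$.

Fix a vector field $R$ on $Y$ with $\tau(R)=1$, and consider the operator $D:=L_R-ik$, where $L_R$ is the Lie derivative. Near a point of $Y_\pm$ we can write $u_k^\pm=e^{k\ell}\sigma_k$, where $\ell$ is a holomorphic primitive of $\varphi_0$ with real part $r$, and where $\sigma_k$ is holomorphic with $|\sigma_k|\le1$. On $Y$ we have $|e^{k\ell}|=1$ and $d\ell(R)=i$. Hence
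$$D^jw_k=e^{k\ell}\,L_R^j(\sigma_k|_Y).$$
By the Cauchy estimates, these forms are bounded uniformly in $k$ for $j=0,1,2$. They are also closed.

For a closed form $w$, Cartan's formula reads $ik\,w=d\iota_Rw-Dw$. Applying it to $w_k$ and then to $Dw_k$, we obtain
\begin{equation}
\label{eq:parts}
w_k=d\left(\frac{\iota_Rw_k}{ik}-\frac{\iota_RDw_k}{(ik)^2}\right)+\frac{D^2w_k}{(ik)^2}.
\end{equation}
In particular $P(u_k^++u_k^-)=O(k^{-2})$. So there are coefficients $x_j=O(k^{-2})$ for which
$$u_k:=u_k^++u_k^--\sum_jx_j\Theta_j$$
satisfies $P(u_k)=0$. The difference between $u_k|_Y$ and the exact term in \eqref{eq:parts} is exact and of size $O(k^{-2})$, so it has a primitive of that size.

Put $\Psi_k:=\iota_Rw_k$, and note that $w_k=\tau\wedge\Psi_k$ by \eqref{eq:tau}. Taking real parts, we have found a primitive $\lambda_k$ of $\re u_k|_Y$ with
$$\lambda_k=k^{-1}\im\Psi_k+O(k^{-2})\qquad\text{and}\qquad d\lambda_k=\tau\wedge\re\Psi_k+O(k^{-2}).$$
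Consequently
$$k\,\lambda_k\wedge d\lambda_k=\tau\wedge\re\Psi_k\wedge\im\Psi_k+O(k^{-1}).$$
The form $\Psi_k$ is complex linear on $\ker\tau$. For a unit vector $v\in\ker\tau$ at a point of $Y_\pm$, the leading term thus takes the value $|u_k^\pm(R,v)|^2$ on the positive basis $(R,v,Jv)$. Since $(R,v)$ is a complex basis of the tangent space of $\tilde X$, the leading term equals $m_{\pm k}^2\,\mu$ on $Y_\pm$, where $\mu$ is a positive volume form that does not depend on $k$.

It follows that $k\,\lambda_k\wedge d\lambda_k$ converges uniformly to the three-form $\nu$ given by $m_\pm^2\,\mu$ on $Y_\pm$. Its zero set is the union of the links $C_\pm\cap Y_\pm$. By Lemma \ref{lma:link} we have $\nu+\tau\wedge d\kappa_1>0$ for some $\kappa_1$. For large $k$ we can thus take $\Theta=u_k$, $\lambda=\lambda_k$ and $\kappa=\kappa_1/k$.
\end{proof}

\subsubsection{Descending to the finite covers}

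Let $\mathcal V_N\subset\mathcal V$ be the span of the forms $\Xi_k$ with $k\in\frac{2\pi i}{N}\Z$. Its elements are invariant under $T^N$, so they are holomorphic two-forms on $X_N$.

\begin{lma}
\label{lma:approx}
For every $\Theta\in\mathcal V$ there are $\Theta^N\in\mathcal V_N$ for which $\Theta^N|_Y\to\Theta|_Y$ uniformly as $N\to\infty$.
\end{lma}

\begin{proof}
Let $\mathcal B$ be the Banach space of continuous complex two-forms on $Y$. The forms whose distance to $\mathcal V_N|_Y$ tends to zero make up a closed linear subspace $\mathcal S\subset\mathcal B$. The map $k\mapsto\Xi_k|_Y$ from $\C$ to $\mathcal B$ is holomorphic. By continuity it sends $i\R$ into $\mathcal S$. The induced holomorphic map $\C\to\mathcal B/\mathcal S$ vanishes on a line, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Part (1) of Theorem \ref{thm:b}]
Take $(\Theta,\lambda,\kappa)$ from Proposition \ref{prp:infinite}, and apply Lemma \ref{lma:approx} to $\Theta$ and to $\Theta_1,\dots,\Theta_l$. The classes $P(\Theta_j^N)$ lie in $P(\mathcal V)$ and converge to a basis of this space. The classes $P(\Theta^N)$ also lie in $P(\mathcal V)$, and they converge to zero. For large $N$ there are thus coefficients $x_j^N\to0$ such that
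$$\Omega_N:=\Theta^N-\sum_jx_j^N\Theta_j^N\in\mathcal V_N$$
is exact on $Y$. Since $\Omega_N|_Y\to\Theta|_Y$ uniformly, the forms $\re\Omega_N|_Y$ have primitives $\lambda^N$ that converge uniformly to $\lambda$. The triple $(\Omega_N,\lambda^N,\kappa)$ therefore satisfies \eqref{eq:main} on $X_N$ for all large $N$.

Theorem \ref{thm:criterion} now gives a linear deformation of any given K\"ahler form on $X_N$ for which $Y=\partial V$ is of contact type, with a Liouville vector field that points out of $V$.
\end{proof}

\subsection{Part (2): Products}

Let $E_0$ be an elliptic curve with flat coordinate $z$, in which the disc $D_0=\{|z|\le1\}$ is embedded. Choose $2g-2$ points in the interior of $D_0$. Since their number is even, there is a double cover $B\to E_0$ branched at these points with any prescribed monodromy along two standard generators of $\pi_1(E_0\setminus D_0)$. We take this monodromy to be non-trivial.

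The curve $B$ has genus $g$. The preimages of $D_0$ and of its complement are both connected, while the preimage of $\partial D_0$ consists of two circles. Each of these circles is therefore non-separating. Let $\gamma$ be one of them.

Let $B'$ be a curve of genus $h$ with a holomorphic one-form $\psi\neq0$. The surface $X=B\times B'$ is of general type. The hypersurface $Y=\gamma\times B'$ is $\varphi$-flat for $\varphi=dz$, with $\varphi_0=dz/z$ and $r=\log|z|$. Put
$$\Omega:=dz\wedge\psi\qquad\text{and}\qquad\lambda:=\re(z\psi)|_Y.$$
Then $d\lambda=\re\Omega|_Y$. On $Y$ we have $dz=iz\,\tau$, so that $d\lambda=-\tau\wedge\im(z\psi)$ and
$$\lambda\wedge d\lambda=\tau\wedge\re(z\psi)\wedge\im(z\psi)\ge0.$$
This form vanishes exactly on the link $\gamma\times\{\psi=0\}$, which is transverse to $\ker\tau$. Lemma \ref{lma:link} and Theorem \ref{thm:criterion} finish the proof. \qed

\section{Conditions for separation (Theorem \ref{thm:c})}

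Assume that $Y\subset(X,\omega)$ is a non-separating hypersurface of contact type. It is co-oriented, and some loop meets it exactly once, so $a:=\PD[Y]$ is primitive. As before, $X_N$ denotes the associated cyclic covers. Both parts of Theorem \ref{thm:c} rest on the following observation.

\begin{lma}
\label{lma:bplus}
We have $a\smile[\omega]=0$, and $b^+(X_N)\ge N$ for all $N$.
\end{lma}

\begin{proof}
Since $\omega$ is exact near $Y$, it is cohomologous to a closed form $\omega'$ that vanishes near $Y$. This gives the first claim. The manifold $X_N$ is made up of $N$ copies of $X$ cut open along $Y$. Placing $\omega'$ on one copy at a time, we obtain $N$ closed forms with disjoint supports, each of which has square $\int_X\omega^2>0$.
\end{proof}

\subsection{Part (1): Kodaira dimension zero}

Bauer \cite{Bau} and Li \cite{Li} proved that a closed symplectic four-manifold with torsion first Chern class satisfies $b^+\le3$. If $X$ is a blow-up of such a manifold, then so is every $X_N$. Blowing up does not change $b^+$, so this contradicts Lemma \ref{lma:bplus}. \qed

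\subsection{Part (2): K\"ahler surfaces}

The covers $X_N$ are K\"ahler surfaces of the same Kodaira dimension as $X$, and $b^+(X_N)=2p_g(X_N)+1$. If the Kodaira dimension is at most zero, then $p_g(X_N)\le1$, which contradicts Lemma \ref{lma:bplus}.

It remains to treat Kodaira dimension one. Replacing $X$ by $X_2$, and $Y$ by one of its lifts, we may assume that $b^+(X)>1$. There is an elliptic fibration $f\colon X\to B$, and we let $F$ be a general fibre. We need two results from Seiberg--Witten theory.
\begin{itemize}
\item By Taubes \cite{Tau1,Tau2}, the canonical class of $\omega$ is a basic class, and it is the unique basic class whose pairing with $[\omega]$ is maximal.
\item By Brussee \cite{Bru} and Friedman--Morgan \cite{FM}, every basic class of $X$ has the form $t\,\PD[F]+\sum_j\pm E_j$ in real cohomology, where the $E_j$ are the exceptional classes. Moreover, all of the classes $\pm K_0+\sum_j\pm E_j$ are basic. Here $K_0$ is the pull-back of the canonical class of the minimal model, which is a non-zero multiple of $\PD[F]$.
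\end{itemize}
If $\omega\cdot F$ vanished, then the maximum would be attained by two different classes $\pm K_0+\sum_j\epsilon_jE_j$. Hence $\omega\cdot F\ne0$.

\emph{The case $a|_F=0$:} The holomorphic one-form whose real part represents $a$ vanishes on the fibres, so $a=f^*a'$ for a non-zero class $a'\in H^1(B;\R)$. Choose $a''\in H^1(B;\R)$ with $a'\smile a''\neq0$. Then $a\smile f^*a''$ is a non-zero multiple of $\PD[F]$. Since $\omega\cdot F\neq0$, this contradicts $a\smile[\omega]=0$.

\emph{The case $a|_F\ne0$:} For an elliptic fibration, $R^1f_*\mathcal O_X$ is a line bundle of degree $-\chi(\mathcal O_X)\le0$; see \cite[V.12]{BHPV}. The Leray spectral sequence then bounds the irregularity by
$$q(X)\le g(B)+1,$$
and shows that $q(X)=g(B)$ unless $\chi(\mathcal O_X)=0$. Since $a$ is not pulled back from $B$, we have $\chi(\mathcal O_X)=0$, and thus $\chi(\mathcal O_{X_N})=0$ for all $N$.

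When $N$ is a large prime, the preimage of $F$ in $X_N$ is connected. Then $X_N\to B$ is again an elliptic fibration, and
$$p_g(X_N)=q(X_N)-1\le g(B).$$
This contradicts Lemma \ref{lma:bplus} for large $N$. \qed

\begin{thebibliography}{BHPV}

\bibitem[ABW]{ABW}
P.~Albers, B.~Bramham, and C.~Wendl.
\newblock On nonseparating contact hypersurfaces in symplectic 4-manifolds.
\newblock {\em Algebr. Geom. Topol.}, 10(2):697--737, 2010.

\bibitem[AM]{AM}
B.~Acu and A.~Moreno.
\newblock Planarity in higher-dimensional contact manifolds.
\newblock arXiv:1810.11448, 2018.

\bibitem[Aur]{Aur}
D.~Auroux.
\newblock Symplectic 4-manifolds as branched coverings of $\mathbb{CP}^2$.
\newblock {\em Invent. Math.}, 139(3):551--602, 2000.

\bibitem[Bau]{Bau}
S.~Bauer.
\newblock Almost complex 4-manifolds with vanishing first {C}hern class.
\newblock {\em J. Differential Geom.}, 79(1):25--32, 2008.

\bibitem[BHPV]{BHPV}
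W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven.
\newblock {\em Compact complex surfaces}.
\newblock Springer, Berlin, second edition, 2004.

\bibitem[Bru]{Bru}
R.~Brussee.
\newblock The canonical class and the $C^\infty$ properties of {K}\"ahler surfaces.
\newblock {\em New York J. Math.}, 2:103--146, 1996.

\bibitem[Dra]{Dra}
T.~Dr\u{a}ghici.
\newblock The {K}\"ahler cone versus the symplectic cone.
\newblock {\em Bull. Math. Soc. Sci. Math. Roumanie}, 42(1):41--49, 1999.

\bibitem[EH]{EH}
J.~Etnyre and K.~Honda.
\newblock On symplectic cobordisms.
\newblock {\em Math. Ann.}, 323(1):31--39, 2002.

\bibitem[ET]{ET}
Y.~Eliashberg and W.~Thurston.
\newblock {\em Confoliations}, volume 13 of {\em University Lecture Series}.
\newblock Amer. Math. Soc., Providence, RI, 1998.

\bibitem[FM]{FM}
R.~Friedman and J.~Morgan.
\newblock Algebraic surfaces and {S}eiberg--{W}itten invariants.
\newblock {\em J. Algebraic Geom.}, 6(3):445--479, 1997.

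\bibitem[Gei]{Gei}
H.~Geiges.
\newblock Examples of symplectic 4-manifolds with disconnected boundary of contact type.
\newblock {\em Bull. London Math. Soc.}, 27(3):278--280, 1995.

\bibitem[GL]{GL}
M.~Green and R.~Lazarsfeld.
\newblock Deformation theory, generic vanishing theorems, and some conjectures of {E}nriques, {C}atanese and {B}eauville.
\newblock {\em Invent. Math.}, 90(2):389--407, 1987.

\bibitem[GZ]{GZ}
H.~Geiges and K.~Zehmisch.
\newblock Symplectic cobordisms and the strong {W}einstein conjecture.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 153(2):261--279, 2012.

\bibitem[Kon]{Kon}
K.~Konno.
\newblock Canonical fixed parts of fibred algebraic surfaces.
\newblock {\em Tohoku Math. J. (2)}, 62(1):117--136, 2010.

\bibitem[Li]{Li}
T.-J. Li.
\newblock Quaternionic bundles and {B}etti numbers of symplectic 4-manifolds with {K}odaira dimension zero.
\newblock {\em Int. Math. Res. Not.}, Art. ID 37385, 2006.

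\bibitem[LM]{LM}
F.~Lin and B.~Martelli.
\newblock Symplectic four-manifolds and hyperbolic $\pi$-orbifolds.
\newblock Preprint, arXiv:2610.15698, 2026.

\bibitem[McD]{McD}
D.~McDuff.
\newblock Symplectic manifolds with contact type boundaries.
\newblock {\em Invent. Math.}, 103(3):651--671, 1991.

\bibitem[Mit]{Mit}
Y.~Mitsumatsu.
\newblock Anosov flows and non-{S}tein symplectic manifolds.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 45(5):1407--1421, 1995.

\bibitem[Tau1]{Tau1}
C.~H. Taubes.
\newblock The {S}eiberg--{W}itten invariants and symplectic forms.
\newblock {\em Math. Res. Lett.}, 1(6):809--822, 1994.

\bibitem[Tau2]{Tau2}
C.~H. Taubes.
\newblock More constraints on symplectic forms from {S}eiberg--{W}itten invariants.
\newblock {\em Math. Res. Lett.}, 2(1):9--13, 1995.

\bibitem[Wen]{Wen}
C.~Wendl.
\newblock Contact hypersurfaces in uniruled symplectic manifolds always separate.
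\newblock {\em J. Lond. Math. Soc. (2)}, 89(3):832--852, 2014.

\end{thebibliography}

\end{document}
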